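\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\low}{\lambda_{\mathrm{low}}}
\newcommand{\upp}{\lambda_{\mathrm{upp}}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{The optimal width of topological band gaps\\ in gyrotropic photonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which topological band gaps can be produced from materials of a given magneto-optic strength. Consider the full three-dimensional Maxwell operator in nonmagnetic periodic media of gyrotropy at most $\gamma$. We prove that finitely many disjoint compact intervals of squared frequency can be placed in gaps with prescribed Chern vectors if and only if every interval with a nonzero Chern vector has endpoint ratio less than $(1+\gamma)/(1-\gamma)$. The optimal relative width of a topological gap is therefore $2\gamma/(1+\sqrt{1-\gamma^2})$, whatever its Chern vector. The total topological bandwidth, in contrast, is unlimited for every $\gamma>0$. For the planar divergence-form operator we prove the same bound and show that it is asymptotically sharp for both weak and strong gyrotropy. The main tool is a family of changes of variables that wind a dielectric network into ideal transformers. It reproduces a lattice model over a wide frequency range without increasing the gyrotropy.
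\end{abstract}

\section{Introduction}
\subsection{Background}

Haldane and Raghu \cite{HR} predicted that a photonic crystal with broken time-reversal symmetry can guide light in one direction along its edge. The effect was first observed with microwaves \cite{Wang}. It occurs in band gaps with nonzero Chern number, and the underlying bulk-edge correspondence now has rigorous forms. Qiu and Zhang \cite{QZ} studied finite samples of a planar crystal. Under hypotheses on the singularities of the Green functions, they showed that the circulation of the in-gap modes per unit area tends to the gap Chern number. Feistl and Schulz-Baldes \cite{FS} treat interfaces for the Maxwell system in two and three dimensions.

These theorems take the topological gap as given. Its width sets the operating band of a device, and it is the main practical obstacle. As noted in \cite{QZ}, the Chern number vanishes unless the material tensor has an imaginary part. At optical frequencies this part is very small, and so are the gaps obtained from it \cite{Bahari,LS}. Perturbation theory at a Dirac point gives a gap proportional to the imaginary part \cite{HR}, with a coefficient that depends on the structure. This leaves three questions. How wide can a topological gap be made by the best possible design? Must a larger Chern number be paid for with a narrower gap? Does a weak magneto-optic effect limit the total range of frequencies on which a crystal is topological?

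In this work we answer all three, by finding every constraint that the magneto-optic strength imposes on a finite family of gaps.

\subsection{Main results}

A bar over a matrix denotes entrywise conjugation, and real and imaginary parts are taken entrywise.

\begin{definition}[gyrotropy]
Let $0\le\gamma<1$. A Hermitian matrix $X\ge0$ has gyrotropy at most $\gamma$ if $-\gamma\operatorname{Re}X\le i\operatorname{Im}X\le\gamma\operatorname{Re}X$. Equivalently,
\begin{equation}\label{eq_gyro}
X\le K\overline X,\qquad K=K(\gamma):=\frac{1+\gamma}{1-\gamma}.
\end{equation}
A matrix field has gyrotropy at most $\gamma$ if this holds almost everywhere.
\end{definition}

For the usual magneto-optic tensor, with diagonal entries $\epsilon$ and one pair of off-diagonal entries $\pm ig$, the least such $\gamma$ is the Voigt parameter $|g|/\epsilon$.

By a \emph{crystal} we mean a bounded, measurable, $\Z^3$-periodic permittivity $\varepsilon:\R^3\to\C^{3\times3}$ that is Hermitian and uniformly positive. The permeability is the identity. The squared frequencies $\lambda=\omega^2$ form the spectrum of
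\[
\mathcal M=\curl\varepsilon^{-1}\curl
\]
on the divergence-free fields in $L^2(\R^3;\C^3)$. A \emph{gap} is a connected component $\Delta=(\low,\upp)$ of the complement of the spectrum in $(0,\infty)$.

Let $\T^3=\R^3/2\pi\Z^3$. The Bloch modes below $\Delta$ form a vector bundle $\mathcal F$ over $\T^3\setminus\{0\}$. The \emph{Chern vector} $\mathcal C_\Delta\in\Z^3$ consists of the first Chern numbers of $\mathcal F$ over the three tori $\{k_i=\pi\}$. All bands below the gap are counted. The point $k=0$, where the lowest bands are singular \cite{DL}, lies on none of these tori.

Our main result is the following.

\begin{theorem}\label{thm_main}
Let $0\le\gamma<1$. Let $I_j=[\lambda_j^-,\lambda_j^+]$ be finitely many disjoint compact intervals in $(0,\infty)$, and let $c_j\in\Z^3$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a crystal of gyrotropy at most $\gamma$ for which each $I_j$ lies in a gap with Chern vector $c_j$.
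\item[(ii)] For every $j$ with $c_j\ne0$,
\begin{equation}\label{eq_cond}
\frac{\lambda_j^+}{\lambda_j^-}<\frac{1+\gamma}{1-\gamma}.
\end{equation}
\end{enumerate}
When (ii) holds, the crystal can be chosen with $\varepsilon\in C^\infty$.
\end{theorem}

Taking one interval answers the first two questions.

\begin{corollary}[the widest gap]\label{cor_width}
Let $0<\gamma<1$ and $c\in\Z^3\setminus\{0\}$. Among all gaps with Chern vector $c$ of crystals of gyrotropy at most $\gamma$, the supremum of $\upp/\low$ equals $K(\gamma)$. In terms of the frequencies $\omega_{\mathrm{low}},\omega_{\mathrm{upp}}$ at the gap edges,
\[
\sup\frac{\omega_{\mathrm{upp}}-\omega_{\mathrm{low}}}{\frac12(\omega_{\mathrm{upp}}+\omega_{\mathrm{low}})}
=\frac{2\gamma}{1+\sqrt{1-\gamma^2}}=\gamma+O(\gamma^3).
\]
\end{corollary}

Taking many intervals answers the third.

\begin{corollary}[unlimited bandwidth]\label{cor_band}
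Let $0<\gamma<1$, $c\in\Z^3\setminus\{0\}$ and $0<\lambda^-<\lambda^+$. Put
\[
J=\Big\lceil\frac{\log(\lambda^+/\lambda^-)}{\log K(\gamma)}\Big\rceil .
\]
For every $\eta>0$ there is a smooth crystal of gyrotropy at most $\gamma$ in which at most $J$ gaps, all with Chern vector $c$, cover $[\lambda^-,\lambda^+]$ up to a set of measure less than $\eta$. For small $\eta$, no crystal of gyrotropy at most $\gamma$ does this with fewer than $J$ gaps.
\end{corollary}

We also treat the planar operator of \cite{QZ},
\[
\mathcal L=-\nabla\cdot A\nabla\quad\text{in }L^2(\R^2),
\]
where $A$ is smooth, $\Z^2$-periodic, Hermitian and positive definite. Let $\mathcal R(\gamma)$ be the supremum of $\upp/\low$ over all gaps with nonzero Chern number of all such operators with $A$ of gyrotropy at most $\gamma$.

\begin{theorem}\label{thm_planar}
Every such gap satisfies $\upp/\low\le K(\gamma)$. Moreover,
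\[
\mathcal R(\gamma)=1+2\gamma+o(\gamma)\quad\text{as }\gamma\to0,
\qquad
\mathcal R(\gamma)\ge c_0K(\gamma)\quad\text{for $\gamma$ near }1,
\]
with an absolute constant $c_0>0$. In particular, $\log\mathcal R(\gamma)/\log K(\gamma)\to1$ in both limits.
\end{theorem}

\begin{remark}
The upper bounds hold for every geometry and contrast. The crystals that approach them are anisotropic and have high contrast. The normalization of $\varepsilon$ plays no role: $s^2\varepsilon(sx)$ has the same spectrum as $\varepsilon(x)$, so one can arrange $\varepsilon\ge I$ by shrinking the period.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm_main}}

The necessity of \eqref{eq_cond} is short. A medium and its complex conjugate have opposite Chern vectors, and their quadratic forms agree up to the factor $K$. If a gap is wider than this factor, the two Bloch bundles are isomorphic, so the Chern vector is zero (Section \ref{sec_upper}).

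The substance of the theorem is the converse. To approach the bound, the modes at the two gap edges must have almost perfect and opposite circular polarizations. They must also form nontrivial bundles, and no other mode may enter a frequency range that need not be narrow. We proceed in three stages.

First, we write down a lattice model with flat bands next to the ends of the intervals $I_j$. Its quadratic form is approximated by a sum of $2\times2$ gyrotropic blocks acting on integer combinations of the lattice variables. Second, we represent each block by a thickened punctured torus of dielectric. Its two cycles pass through a periodic array of empty cylinders, as many times as the integers prescribe. A connected scaffold is added to keep long waves out of the gaps. These two stages occupy Section \ref{sec_network}.

Third, we twist the interior of each cylinder many times (Section \ref{sec_coil}). Every strand in it becomes a solenoid around the same magnetic flux, so the cylinder acts as an ideal transformer. The twist is a real change of variables and hence preserves the gyrotropy bound. Section \ref{sec_proof} combines the estimates, and Section \ref{sec_planar} proves Theorem \ref{thm_planar}.

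\subsection{Relation to previous works and perspectives}

Onishi and Fu \cite{OF} bounded the gap of an electronic Chern insulator in terms of the electron density. Prud\^encio, Souza and Silveirinha \cite{PSS} recently obtained photonic analogues. Their inequalities involve the number of bands below the gap, the cell area and the material constants, and the bound on the gap decreases with the Chern number. The bound \eqref{eq_cond} involves the gyrotropy alone. Theorem \ref{thm_main} shows that no other restriction survives once the structure is free to vary.

The closest existence theorem is due to Ammari, Gao and Qiu \cite{AGQ}. For the planar operator they realize any sequence of gap Chern numbers, with fixed ellipticity bounds and arbitrarily small $\operatorname{Im}A$. They do not prescribe the positions or widths of the gaps. They also announce a sequel on infinitely many gaps for real three-dimensional permittivities. Earlier constructions of gaps in real media include \cite{FK,Fil}, and prescribed gaps for scalar operators are obtained in \cite{Khr}; see also \cite{Kuch}. In contrast with \cite{AGQ}, we give up control of the contrast and obtain the exact range of possible widths.

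Several ideas come from elsewhere. Realizing discrete networks by high-contrast continua is a theme of Camar-Eddine and Seppecher \cite{CS} and of Milton and Seppecher \cite{MS1,MS2}. The transformation law for the permittivity is that of \cite{WP}. Edge modes in many consecutive gaps are known in scattering networks \cite{PC,ZDF}; Corollary \ref{cor_band} gives such a phenomenon for Maxwell's equations, with the optimal number of gaps. The four-band matrix in Section \ref{sec_weak} is Wu's $p$-orbital honeycomb model \cite{Wu}, whose large topological gaps are studied in \cite{ZLW}.

We do not determine $\mathcal R(\gamma)$ at a fixed $\gamma$. The construction for Theorem \ref{thm_main} needs three dimensions, and we do not know whether $\mathcal R(\gamma)=K(\gamma)$. The optimal width at a prescribed contrast, and the case of dispersive media, are also left open.

\section{Preliminary}
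\subsection{Notations and conventions}

We write $Y=(0,1)^d$, and $\|\cdot\|$ is the norm of $L^2(Y)$. The spaces $L^2_k$ and $H^1_k$ consist of functions or fields that are locally in $L^2$ or $H^1$ and satisfy $u(x+n)=e^{ik\cdot n}u(x)$ for $n\in\Z^d$. They are regarded as subspaces of $L^2(Y)$ and $H^1(Y)$. When $k$ is used as a vector, we take $k\in[-\pi,\pi]^d$.

For a Hermitian matrix $X$ we put $X[v]=Xv\cdot\overline v$. Condition \eqref{eq_gyro} is preserved by conjugation, inversion, sums, averages, positive scalar factors and real congruences.

Electric fields are identified with one-forms. For a diffeomorphism $\Psi$ and a matrix field $a$, let
\[
\Psi^*E=(D\Psi)^T\,E\circ\Psi,\qquad
\Psi_*a=\frac{D\Psi\,a\,(D\Psi)^T}{|\det D\Psi|}\circ\Psi^{-1}.
\]
Then $\int(\Psi_*a)[E]=\int a[\Psi^*E]$, and $\Psi_*a$ satisfies \eqref{eq_gyro} whenever $a$ does.

For a bounded periodic matrix field $a\ge0$ and $F\in L^2_k$, define the seminorm
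\[
\sn F_a=\inf_{p\in H^1_k}\Big(\int_Ya[F-\nabla p]\Big)^{1/2}.
\]
It vanishes on gradients and increases with $a$.

\subsection{Variational form of the Bloch problems}

For $k\in\T^3\setminus\{0\}$, let $\mathcal H_k$ be the space of divergence-free fields in $L^2_k$. Each $B\in\mathcal H_k$ equals $\curl E$ for a unique divergence-free $E\in H^1_k$, its \emph{Coulomb potential}. The other potentials in $L^2_k$ differ from it by gradients. Fourier series give
\begin{equation}\label{eq_coulomb}
\|\nabla E\|=\|B\|,\qquad E=E_0e^{ik\cdot x}+E',\qquad E_0\cdot k=0,\qquad |k||E_0|+\|E'\|\le2\|B\|,
\end{equation}
where $E_0\in\C^3$ depends linearly on $B$.

For the moment we allow a permeability $\mu$ of the same type as $\varepsilon$. On $\mathcal H_k$ consider the forms
\[
\ell[B]=\int_Y\mu^{-1}[B],\qquad m[B]=\sn E_\varepsilon^2 .
\]
The potential that attains the infimum in $m$ satisfies $\nabla\cdot\varepsilon E=0$. The Euler--Lagrange equation of $\ell/m$ is $\curl\mu^{-1}\curl E=\lambda\varepsilon E$. For $\mu=I$ this is the Bloch problem $\mathcal MB=\lambda B$.

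In the planar case we take $k\in\T^2$, $\mathcal H_k=H^1_k$ and
\begin{equation}\label{eq_planarforms}
\ell[u]=\int_YA[\nabla u],\qquad m[u]=\int_Y|u|^2\,d\rho .
\end{equation}
The operator $\mathcal L$ corresponds to Lebesgue measure $\rho$. We shall also allow $\rho$ to be a nonzero periodic measure given by a bounded density or by arclength on circles.

In all cases $(\ell+m)^{1/2}$ is an equivalent norm on $\mathcal H_k$, and $m$ is compact. We use the following standard facts of Floquet theory \cite{Kuch}. The eigenvalues $\lambda_1(k)\le\lambda_2(k)\le\cdots$ of $\ell/m$ are continuous in $k$, and the spectrum is the closure of the union of their ranges. The $(\ell+m)$-orthogonal projection onto the span $\mathcal F_k$ of the modes below a gap is continuous in $k$.

\begin{lemma}[trial bundles]\label{lem_trial}
Let $0<a<b$. Let $V_k\subset\mathcal H_k$ be a continuous bundle of rank $n$, and let $W_k\subset\mathcal H_k$ be subspaces of codimension at most $n$. Suppose that, for all $k$,
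\[
\ell\le a\,m\ \text{ on }V_k,\qquad \ell\ge b\,m\ \text{ on }W_k .
\]
Then $(a,b)$ lies in a gap, and the Bloch bundle $\mathcal F$ of this gap is isomorphic to $V$.
\end{lemma}

\begin{proof}
The min-max principle gives $\lambda_n(k)\le a$ and $\lambda_{n+1}(k)\ge b$. A vector of $V_k$ orthogonal to $\mathcal F_k$ satisfies $bm\le\ell\le am$, so it is zero. The projection $V_k\to\mathcal F_k$ is therefore injective. It is continuous in $k$, and the ranks agree.
\end{proof}

\section{The upper bound}\label{sec_upper}

\begin{proposition}\label{prop_upper}
Let $\varepsilon$ and $\mu$ have gyrotropy at most $\gamma_e$ and $\gamma_m$. Every gap with $\mathcal C_\Delta\ne0$ satisfies
\[
\upp\le K(\gamma_e)K(\gamma_m)\,\low .
\]
If $A$ has gyrotropy at most $\gamma$, every gap of $\mathcal L$ with nonzero Chern number satisfies $\upp\le K(\gamma)\low$.
\end{proposition}

\begin{proof}
Primes refer to the conjugate medium $(\overline\varepsilon,\overline\mu)$. Complex conjugation maps $\mathcal H_{-k}$ onto $\mathcal H_k$. Hence the conjugate medium has the same gap, with $\mathcal F'_k=\overline{\mathcal F_{-k}}$. Conjugation reverses first Chern classes, while $k\mapsto-k$ preserves each torus $\{k_i=\pi\}$ and its orientation. Thus $\mathcal F'$ has Chern vector $-\mathcal C_\Delta$.

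Put $K_*=K(\gamma_e)K(\gamma_m)$. By \eqref{eq_gyro}, on $\mathcal F_k$ we have
\[
\ell'\le K(\gamma_m)\,\ell\le K(\gamma_m)\low\,m\le K_*\low\,m'.
\]
On the $(\ell'+m')$-orthogonal complement of $\mathcal F'_k$ we have $\ell'\ge\upp m'$. If $K_*\low<\upp$, Lemma \ref{lem_trial} gives $\mathcal F\cong\mathcal F'$, and so $\mathcal C_\Delta=0$. The planar case is identical, with $m'=m$.
\end{proof}

Gaps are open, so a compact interval inside such a gap satisfies the strict inequality. This proves (i)$\Rightarrow$(ii) in Theorem \ref{thm_main}.

\section{Representation of a lattice model by a network}\label{sec_network}

In Sections \ref{sec_network}--\ref{sec_proof} we assume (ii) and take $\mu=I$. Choose $0<\alpha_j<\lambda_j^-$ and $\beta_j>\lambda_j^+$ so that the intervals $[\alpha_j,\beta_j]$ are disjoint and $\beta_j/\alpha_j\le K$ whenever $c_j\ne0$. Fix $\eta\in(0,1)$. It will be taken small in terms of the numbers $\alpha_j,\beta_j,\lambda_j^\pm$ only. Constants $C$ may depend on $\eta$ and on the objects built in this section, but never on $k$.

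\subsection{The lattice model}

\begin{lemma}\label{lem_lattice}
There exist an integer $M\ge0$ and
\begin{itemize}
\item subbundles $\mathcal V_j$ of $\T^3\times\C^M$ with Chern vectors $c_j$,
\item $M\times M$ matrices $X_1(k),X_2(k)$ whose entries are trigonometric polynomials with integer coefficients,
\item positive definite $2\times2$ matrices $G_1,\dots,G_M$ of gyrotropy at most $\gamma$,
\end{itemize}
such that the form
\begin{equation}\label{eq_Q}
Q_k[u]=\sum_{l=1}^MG_l[v_l],\qquad v_l=\big((X_1(k)u)_l,\,(X_2(k)u)_l\big),
\end{equation}
satisfies, for all $j$ and $k$,
\begin{equation}\label{eq_Qbounds}
Q_k[u]\ge(\alpha_j^{-1}-\eta)|u|^2\ \text{ on }\mathcal V_j(k),\qquad
Q_k[u]\le(\beta_j^{-1}+\eta)|u|^2\ \text{ on }\mathcal V_j(k)^\perp .
\end{equation}
\end{lemma}

\begin{proof}
For a matrix function $X$ write $X^\sharp(k)=\overline{X(-k)}$. Its Fourier coefficients are real exactly when $X^\sharp=X$.

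Every element of $H^2(\T^3;\Z)=\Z^3$ is the Chern class of a line subbundle of a trivial bundle. For each $j$ with $c_j\ne0$, choose a continuous orthogonal projection $P_j(k)$ whose range has Chern vector $c_j$. Let $\pi_+$ be the orthogonal projection of $\C^2$ onto $\C(1,i)$, and put $\Pi_j=P_j\otimes\pi_+$. Since $\pi_+\overline{\pi_+}=0$, the ranges of $\Pi_j$ and $\Pi_j^\sharp$ are orthogonal. Their Chern vectors are $c_j$ and $-c_j$. On the direct sum $\C^M$ of the underlying spaces, let
\[
\widehat Q(k)=\bigoplus_{j:\,c_j\ne0}\big(\alpha_j^{-1}\Pi_j(k)+\beta_j^{-1}\Pi_j^\sharp(k)\big).
\]
For any $j$, let $\mathcal V_j$ be the spectral subspace of $\widehat Q$ for $[\alpha_j^{-1},\infty)$. It consists of the ranges of both $\Pi_i$ and $\Pi_i^\sharp$ for the blocks with $\beta_i<\alpha_j$, together with the range of $\Pi_j$ if $c_j\ne0$. Its Chern vector is therefore $c_j$. Moreover, $\widehat Q$ satisfies \eqref{eq_Qbounds} with $\eta=0$.

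Write $\bigoplus_j\Pi_j=\widehat X_1+i\widehat X_2$ with $\widehat X_s^\sharp=\widehat X_s$, so that $\bigoplus_j\Pi_j^\sharp=\widehat X_1-i\widehat X_2$. By Fej\'er's theorem and rational approximation, $\widehat X_s$ is uniformly as close as we wish to $X_s/q$, where $q\in\mathbf N$ and $X_s$ is a trigonometric polynomial with integer coefficients. If the coordinate $l$ belongs to the block $j$, define
\[
G_l[(v,v')]=q^{-2}\big(\alpha_j^{-1}|v+iv'|^2+\beta_j^{-1}|v-iv'|^2\big).
\]
Conjugating $G_l$ exchanges the two squares, so $G_l\le(\beta_j/\alpha_j)\overline{G_l}\le K\overline{G_l}$. With $q\widehat X_s$ in place of $X_s$, the sum \eqref{eq_Q} would be exactly $\widehat Q[u]$. A sufficiently close approximation gives \eqref{eq_Qbounds}.
\end{proof}

\subsection{The network}

Place disjoint closed cylinders $Z_1,\dots,Z_{M+3}$, translates of one another, inside $Y$, and repeat them periodically. In each we use cylindrical coordinates $(r,\theta,z)$, scaled so that the cylinder is $\{r\le3,\ |z|\le2\}$. A \emph{pass} through a cylinder is a segment $\{r=3/2,\ \theta=\mathrm{const}\}$. It is counted with sign $+$ if it is traversed upwards and with sign $-$ otherwise.

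We choose the following smooth curves, which meet the cylinders only in passes.
\begin{itemize}
\item For $i=1,2,3$, an arc $\Gamma_i$ from $0$ to the lattice point $e_i$. It makes one upward pass through $Z_{M+i}$ and meets no other cylinder. The translates of these arcs form the \emph{scaffold}.
\item For $l=1,\dots,M$, two closed curves $\Gamma_{l,1},\Gamma_{l,2}$ in $\R^3$ that cross at one point outside the cylinders, forming a figure eight. For $\nu\le M$, the signed number of passes of $\Gamma_{l,s}$ through $Z_\nu+n$ is the coefficient of $e^{ik\cdot n}$ in $(X_s)_{l\nu}$. These curves avoid all translates of the last three cylinders.
\end{itemize}
Give different passes different angles $\theta$, and join the passes by arcs in general position. Since the dimension is three, the curves then have no intersections modulo $\Z^3$ except at the stated vertices.

Let $U_0$ be a thin periodic neighbourhood of the scaffold that retracts onto it. To define $U_l$, widen $\Gamma_{l,1}$ and $\Gamma_{l,2}$ to two thin orientable bands that overlap in a square. Their union is a punctured torus, and $U_l$ is a thin product neighbourhood of it. Put
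\[
U=U_0\cup\bigcup_{l\ge1,\ n\in\Z^3}(U_l+n).
\]
We take all these sets disjoint. We also take them so thin that they meet the cylinders only near the passes, inside $\{1<r<2\}$.

Fix $\zeta\in C^\infty([0,3])$ equal to $1$ on $[0,2]$ and to $0$ near $3$. Fix $b\in C_c^\infty(-1,1)$ with $\int b=1$. Let $\xi_\nu=\zeta(r)b(z)\,dz$ in $Z_\nu$, extended by zero. For $\phi=(u,w)\in\C^M\times\C^3$, define
\[
\xi_k(\phi)=\sum_{\nu=1}^{M+3}\phi_\nu\sum_{n\in\Z^3}e^{ik\cdot n}\xi_\nu(\cdot-n)\in L^2_k .
\]
This form is closed on $U$. By construction,
\begin{equation}\label{eq_periods}
\int_{\Gamma_i}\xi_k(u,w)=w_i,\qquad \oint_{\Gamma_{l,s}}\xi_k(u,w)=(X_s(k)u)_l .
\end{equation}

\subsection{The medium on the network}

For $k\ne0$, let $\tau(k)=(e^{ik_i}-1)_{i=1}^3$. Then $|\tau(k)|$ is comparable to $|k|$, and $\tau(k)=ik+O(|k|^2)$.

\begin{proposition}\label{prop_network}
There is a smooth periodic field $\varepsilon_*\ge0$, supported in $U$ and of gyrotropy at most $\gamma$, with the following properties. Let $k\ne0$, $0<\delta\le1$ and $\varepsilon_\delta=\varepsilon_*+\delta I$.
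\begin{enumerate}
\item[(a)] If $w\perp\tau(k)$, then
\[
\sn{\xi_k(u,w)}_{\varepsilon_*}^2\ge(1-\eta)Q_k[u]+\big(\max_j\alpha_j^{-1}\big)|w|^2 .
\]
\item[(b)] If $w\in\C\tau(k)$, then
\[
\sn{\xi_k(u,w)}_{\varepsilon_\delta}\le Q_k[u]^{1/2}+C\sqrt\delta\,(|u|+|w|).
\]
\item[(c)] For every $E_0\in\C^3$,
\[
\sn{E_0e^{ik\cdot x}-\xi_k(0,E_0)}_{\varepsilon_\delta}\le C(\sqrt\delta+|k|)|E_0| .
\]
\end{enumerate}
The constant $C$ is independent of $k$ and $\delta$.
\end{proposition}

\begin{proof}
\step{1} We define the medium on $U_l$ for $l\ge1$. Let $\Sigma_h$ be the torus $\R^2/\Z^2$ with the closed disc of small radius $h$ about $(\frac12,\frac12)$ removed. Identify $U_l$ with $\Sigma_h\times(0,1)$ by a diffeomorphism that takes $\Gamma_{l,1},\Gamma_{l,2}$ to the coordinate circles. Denote the coordinates by $y$. Let $0\le\chi_h\le1$ be smooth, compactly supported in $\Sigma_h\times(0,1)$, and equal to $1$ on $\Sigma_{2h}\times(h,1-h)$. Let $\varepsilon_l$ be the push-forward to $U_l$ of $\chi_h\,(G_l\oplus1)$. It has gyrotropy at most $\gamma$.

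A closed form $F$ on $U_l$ with periods $v\in\C^2$ equals $v\cdot dy:=v_1dy_1+v_2dy_2$ plus an exact form. We claim that, for small $h$,
\begin{equation}\label{eq_element}
\int_{U_l}\varepsilon_l[v\cdot dy]\le G_l[v],\qquad
\int_{U_l}\varepsilon_l[F]\ge(1-\eta)G_l[v]\quad\text{for all such }F .
\end{equation}
The first inequality is clear.

For the second, consider the constant planar field $G_lv$. Near the centre of the disc it has a linear stream function vanishing at the centre. Cut this function off between the radii $2h$ and $3h$. We obtain a divergence-free field $\mathsf j$ on the torus that vanishes outside $\Sigma_{2h}$, has mean $G_lv$, and differs from $G_lv$ by $O(h|v|)$ in $L^2$. On almost every slice $y_3=\mathrm{const}$, the tangential part $F_\parallel$ satisfies $\int F_\parallel\cdot\overline{\mathsf j}=G_l[v]$. By the Cauchy--Schwarz inequality,
\[
G_l[v]^2\le\int_{\Sigma_{2h}}G_l[F_\parallel]\cdot\int G_l^{-1}[\mathsf j]\le(1+Ch)\,G_l[v]\int_{\Sigma_{2h}}G_l[F_\parallel].
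\]
Integration over $h<y_3<1-h$ proves \eqref{eq_element}. We fix such an $h$.

\step{2} We define the medium on the scaffold and prove (a). Let $\chi_0\ge0$ be smooth, periodic, supported in $U_0$, and equal to $1$ near the scaffold. For a smooth $p\in H^1_k$ and small $y\in\R^3$,
\[
\int_{\Gamma_i+y}\big(\xi_k(u,w)-\nabla p\big)=w_i-\tau_i(k)p(y).
\]
Average over $y$ in a small ball, and let $p_{\mathrm{av}}$ be the mean of $p$ over that ball. The averaged line current is a bounded field, so
\[
|w-p_{\mathrm{av}}\tau(k)|^2\le C_0\int_Y\chi_0\,|\xi_k(u,w)-\nabla p|^2 .
\]
This extends by density to all $p\in H^1_k$. If $w\perp\tau(k)$, the left side is at least $|w|^2$. Define
\[
\varepsilon_*=C_0\big(\max_j\alpha_j^{-1}\big)\chi_0I+\sum_{l\ge1,\ n\in\Z^3}\varepsilon_l(\cdot-n).
\]
For $F\in L^2_k$, the integral $\int_Y\varepsilon_*[F]$ is the scaffold term plus $\sum_l\int_{U_l}\varepsilon_l[F]$. Now (a) follows from \eqref{eq_periods} and \eqref{eq_element}.

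\step{3} We prove (b). Let $\widetilde\chi$ be a smooth periodic cutoff supported in $U$ and equal to $1$ near the support of $\varepsilon_*$. Write $w=s\tau(k)$.

The integral of $\xi_k(0,\tau(k))$ along each edge of the scaffold is the increment of $e^{ik\cdot n}$ between its endpoints. Hence this form equals $dp_0$ on $U_0$, where $p_0$ is $k$-quasi-periodic and $p_0(n)=e^{ik\cdot n}$. On $U_0\cap\operatorname{supp}\widetilde\chi$ we have $|p_0-e^{ik\cdot x}|+|\nabla p_0|\le C|k|$. Put
\[
p=s\big(e^{ik\cdot x}+\mathbf 1_{U_0}\widetilde\chi\,(p_0-e^{ik\cdot x})\big).
\]
Then $|\nabla p|\le C|s||k|\le C|w|$ everywhere, and $\xi_k(u,w)-\nabla p=0$ on the support of $\chi_0$.

On $U_l$ the form $\xi_k(u,w)-\nabla p$ is closed with periods $v_l$. It therefore equals $v_l\cdot dy+dp_l$, where we may take $|p_l|+|\nabla p_l|\le C(|u|+|w|)$ on $U_l\cap\operatorname{supp}\widetilde\chi$. Add to $p$ the quasi-periodic extensions of the functions $\widetilde\chi p_l$. For this new $p$, \eqref{eq_element} gives
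\[
\int_Y\varepsilon_*[\xi_k(u,w)-\nabla p]\le Q_k[u],\qquad \|\xi_k(u,w)-\nabla p\|\le C(|u|+|w|),
\]
and (b) follows.

\step{4} We prove (c). Let $\xi^{\mathrm{per}}$ be $\xi_k(0,E_0)$ evaluated at $k=0$. The periodic form $\Omega=E_0\cdot dx-\xi^{\mathrm{per}}$ is closed on $U$. Its periods on $U/\Z^3$ vanish, by \eqref{eq_periods} and because the figure eights are closed in $\R^3$. So there is a smooth periodic $g$, linear in $E_0$, with $\Omega=dg$ on the support of $\varepsilon_*$. We have
\begin{align*}
E_0e^{ik\cdot x}-\xi_k(0,E_0)={}&\nabla(e^{ik\cdot x}g)+e^{ik\cdot x}(\Omega-dg)\\
&-ik\,e^{ik\cdot x}g+\big(e^{ik\cdot x}\xi^{\mathrm{per}}-\xi_k(0,E_0)\big).
\end{align*}
The first term is a gradient. The second is $O(|E_0|)$ and vanishes on the support of $\varepsilon_*$. The last two are $O(|k||E_0|)$.
\end{proof}

\section{Winding the network into coils}\label{sec_coil}

The network is now fixed. In this section $0<R<1/2$ and $N\ge1$. Constants $C$ are independent of $R$, $N$ and $k$. Constants $C_R$ may depend on $R$, but not on $N$ or $k$.

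\subsection{Flux functionals}

Fix a real nonzero $\chi\in C_c^\infty(-1,1)$. Given $B=\curl E$, define in each cylinder
\[
f(r,z)=\frac1{2\pi}\int_0^{2\pi}E_\theta(r,\theta,z)\,d\theta,
\]
where $E_\theta$ is the coefficient of $d\theta$. Thus $2\pi f(r,z)$ is the flux of $B$ through the disc of radius $r$ at height $z$.

The functional $B\mapsto\int f(R,z)\chi'(z)\,dz$ on $L^2(Z_\nu)$ is represented by a multiple of the axial field $\chi'(z)\mathbf 1_{r<R}\,e_z$. Its norm $s_R$ is a positive constant times $R$. Put
\[
\phi_\nu(B)=s_R^{-1}\int f(R,z)\chi'(z)\,dz=\int_YB\cdot H_\nu .
\]
The fields $H_\nu$ are real unit vectors with disjoint supports. Hence $\phi(B)=(\phi_\nu(B))_\nu$ satisfies
\begin{equation}\label{eq_bessel}
|\phi(B)|\le\|B\|.
\end{equation}

This inequality is nearly an equality on an explicit subspace. In $Z_\nu$ let
\[
E_\nu=c_R\,\chi'(z)\zeta(r)\min(r,R)^2\,d\theta,
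\]
where $c_R=O(1/R)$ is chosen so that the axial component of $\curl E_\nu$ in $\{r<R\}$ is $H_\nu$. The rest of the axial component is $O(R)$ and is supported in $\{r\ge2\}$. The radial component is $O(\min(r/R,R/r))$. Therefore
\[
\|\curl E_\nu-H_\nu\|^2\le CR^2\log(1/R)\le CR .
\]
Let $E_k(\phi)$ be the $k$-quasi-periodic extension of $\sum_\nu\phi_\nu E_\nu$, and let $B_k(\phi)=\curl E_k(\phi)$. Then
\begin{equation}\label{eq_trialfields}
\phi(B_k(\phi))=\phi,\qquad |\phi|\le\|B_k(\phi)\|\le(1+CR)|\phi|,\qquad\|E_k(\phi)\|\le C_R|\phi| .
\end{equation}

\subsection{The twist}

\begin{proposition}\label{prop_coil}
There is a diffeomorphism $\Psi=\Psi_{R,N}$ of $\R^3$, commuting with $\Z^3$ and equal to the identity outside the cylinders, with the following property. If $k\ne0$, $B\in\mathcal H_k$, and $E\in L^2_k$ is any potential of $B$, then
\begin{equation}\label{eq_coil}
\Psi^*E=E+Ns_R\big(\xi_k(\phi(B))+F_1\big)+F_2+\nabla p
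\end{equation}
for some $p\in H^1_k$ and $F_1,F_2\in L^2_k$ satisfying
\[
\|F_1\|_{L^2(Y\cap U)}\le C\sqrt R\,\|B\|,\qquad \|F_1\|+\|F_2\|\le C_R\|B\| .
\]
\end{proposition}

\begin{proof}
Changing $E$ by a gradient changes $\Psi^*E-E$ by a gradient. We may therefore take the Coulomb potential, and by density assume it smooth. We work in one cylinder $Z_\nu$. All scalar potentials and error terms below are compactly supported in it, and are then extended quasi-periodically.

\step{1} Choose $\psi\in C_c^\infty(0,2)$ equal to $1$ on $[R,R+R^2]$. Put $g(r,z)=\psi(r)\chi(z)$ and
\[
\Phi(r,\theta,z)=(r,\ \theta+Ng(r,z),\ z).
\]
Let $p_1=\int_\theta^{\theta+Ng}E_\theta\,d\theta'$. For $y\in\{r,z\}$, let $B_{\theta y}=\partial_\theta E_y-\partial_yE_\theta$, which is a component of the two-form $dE$. Since
\[
\partial_\theta p_1=E_\theta\circ\Phi-E_\theta,\qquad
\partial_yp_1=N(\partial_yg)\,E_\theta\circ\Phi+\int_\theta^{\theta+Ng}\partial_yE_\theta\,d\theta',
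\]
we obtain the exact identity
\[
\Phi^*E-E-dp_1=\sum_{y\in\{r,z\}}\Big(\int_\theta^{\theta+Ng}B_{\theta y}\,d\theta'\Big)dy .
\]
The angular mean of $B_{\theta y}$ is $-\partial_yf$. The integral above thus differs from $-Ng\,\partial_yf$ by at most $2\int_0^{2\pi}|B_{\theta y}|\,d\theta'$, for every $N$. The difference vanishes outside the support of $g$, which avoids the axis. Using $-g\,df=f\,dg-d(fg)$, we conclude that
\begin{equation}\label{eq_twist}
\Phi^*E=E+Nf\,dg+dp_2+F',\qquad\|F'\|\le C_R\|B\| .
\end{equation}

\step{2} Let $S$ be a diffeomorphism of $Z_\nu$, independent of $N$, that preserves $\theta$ and $z$ and is the identity near the axis and near the boundary. We require that it map $r$ to $R+R^2(r-1)$ when $1\le r\le2$ and $|z|\le1$. Set $\Psi=\Phi\circ S$.

Let $q_0$ be a linear function whose gradient is the mean of $E$ over $Z_\nu$. By the Poincar\'e inequality and \eqref{eq_coulomb}, $\|E-dq_0\|_{L^2(Z_\nu)}\le C\|B\|$. Hence $S^*E-E-d(q_0\circ S-q_0)$ has norm at most $C_R\|B\|$. Applying $S^*$ to \eqref{eq_twist} gives
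\begin{equation}\label{eq_twist2}
\Psi^*E=E+NS^*(f\,dg)+dp_3+F_2,\qquad\|F_2\|\le C_R\|B\| .
\end{equation}

\step{3} On $\{1<r<2\}$, which contains $U\cap Z_\nu$,
\[
S^*(f\,dg)=f\big(R+R^2(r-1),z\big)\chi'(z)\,dz .
\]
By the definition of $\phi_\nu$,
\[
f(R,z)\chi'(z)\,dz=s_R\,\phi_\nu(B)\,b(z)\,dz+dq
\]
for a function $q=q(z)$ supported in $[-1,1]$. Since $|f(r,z)|\le C\|B(\cdot,z)\|_{L^2}$, we have $\|q\|_{H^1}\le C\|B\|$. Define
\[
F_1=s_R^{-1}\big(S^*(f\,dg)-d(\zeta q)\big)-\phi_\nu(B)\xi_\nu .
\]
Then \eqref{eq_twist2} becomes \eqref{eq_coil}, and $\|F_1\|\le C_R\|B\|$. On $\{1<r<2\}$,
\[
F_1=s_R^{-1}\Big(f\big(R+R^2(r-1),z\big)-f(R,z)\Big)\chi'(z)\,dz .
\]
The difference in parentheses is $(2\pi)^{-1}$ times the flux of $B$ through an annulus of area $O(R^3)$. It is therefore at most $CR^{3/2}\|B(\cdot,z)\|_{L^2}$. Since $s_R$ is proportional to $R$, the bound on $Y\cap U$ follows.
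\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

It remains to prove (ii)$\Rightarrow$(i). Define
\[
\varepsilon=(Ns_R)^{-2}\,\Psi_*\varepsilon_\delta .
\]
This field is smooth, periodic and positive definite, and it has gyrotropy at most $\gamma$. We take $Ns_R\ge1$.

Below, $\varrho$ denotes any quantity of the form $C\sqrt R+C_R\sqrt\delta+C_R/N$. It can be made as small as we wish by choosing first $R$, then $\delta$, then $N$.

Since $p\mapsto p\circ\Psi$ is a bijection of $H^1_k$, we have $m[B]^{1/2}=\sn{(Ns_R)^{-1}\Psi^*E}_{\varepsilon_\delta}$. Proposition \ref{prop_coil} gives, uniformly in $k\ne0$,
\begin{equation}\label{eq_key}
\Big|\,m[B]^{1/2}-\sn{(Ns_R)^{-1}E+\xi_k(\phi(B))}_{\varepsilon_\delta}\Big|\le\varrho\,\|B\| .
\end{equation}
Fix an index $j$, and recall that $\ell[B]=\|B\|^2$.

\step{1} Consider the bundle
\[
V_k=\{B_k(u,w):\ u\in\mathcal V_j(k),\ w\perp\tau(k)\}
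\]
over $\T^3\setminus\{0\}$. It is isomorphic to $\mathcal V_j\oplus\tau^\perp$. The line bundle $\C\tau$ has a nowhere vanishing section, and $\C\tau\oplus\tau^\perp$ is trivial. Hence $V$ has Chern vector $c_j$.

Apply \eqref{eq_key} with $E=E_k(u,w)$. By \eqref{eq_trialfields}, Proposition \ref{prop_network}(a) and \eqref{eq_Qbounds},
\begin{equation}\label{eq_lowerm}
m[B]^{1/2}\ge\Big(\sqrt{(1-\eta)(\alpha_j^{-1}-\eta)}-\varrho\Big)\|B\|\qquad\text{on }V_k .
\end{equation}

\step{2} For a general $B\in\mathcal H_k$, use the Coulomb potential \eqref{eq_coulomb}. Write
\[
\phi(B)=(u,w),\qquad \widehat E=(Ns_R)^{-1}E_0,\qquad\widehat w=w+\widehat E .
\]
The subspace
\[
W_k=\{B\in\mathcal H_k:\ u\perp\mathcal V_j(k),\ \widehat w\in\C\tau(k)\}
\]
has codimension at most $\operatorname{rank}\mathcal V_j+2=\operatorname{rank}V$.

The vector $E_0$ is not controlled by $\|B\|$ as $k\to0$. We claim that nevertheless
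\begin{equation}\label{eq_longwave}
|\widehat E|+|\widehat w|\le C\|B\|\qquad\text{on }W_k .
\end{equation}
Write $\widehat w=s\tau(k)$, so that $|s||k|\le C(|\widehat E|+|w|)$. Take the scalar product of $\widehat E=s\tau(k)-w$ with $\widehat E$. Since $\widehat E\cdot k=0$ and $\tau(k)=ik+O(|k|^2)$, this gives
\[
|\widehat E|\le C|s||k|^2+|w|\le C|k||\widehat E|+C|w| .
\]
The right side is at most $C\|B\|$ by \eqref{eq_coulomb} and \eqref{eq_bessel}. This proves \eqref{eq_longwave}.

Now decompose
\[
(Ns_R)^{-1}E+\xi_k(u,w)=\xi_k(u,\widehat w)+\big(\widehat Ee^{ik\cdot x}-\xi_k(0,\widehat E)\big)+(Ns_R)^{-1}E' .
\]
Apply Proposition \ref{prop_network}(b) to the first term and Proposition \ref{prop_network}(c) to the second. Here $|k||\widehat E|\le C_R\|B\|/N$ by \eqref{eq_coulomb}, and the third term has norm at most $C_R\|B\|/N$. Together with \eqref{eq_key}, \eqref{eq_longwave}, \eqref{eq_bessel} and \eqref{eq_Qbounds}, we obtain
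\begin{equation}\label{eq_upperm}
m[B]^{1/2}\le\Big(\sqrt{\beta_j^{-1}+\eta}+\varrho\Big)\|B\|\qquad\text{on }W_k .
\end{equation}

\step{3} Recall that $\alpha_j<\lambda_j^-$ and $\beta_j>\lambda_j^+$. Take $\eta$ small enough, build the network for this $\eta$, and then choose $R,\delta,N$ so that $\varrho\le\eta$. For every $j$, \eqref{eq_lowerm} and \eqref{eq_upperm} give numbers $a<\lambda_j^-$ and $b>\lambda_j^+$, independent of $k$, such that
\[
\ell\le a\,m\ \text{ on }V_k,\qquad \ell\ge b\,m\ \text{ on }W_k .
\]
By Lemma \ref{lem_trial}, $I_j$ lies in a gap whose Bloch bundle is isomorphic to $V$. Its Chern vector is $c_j$. This completes the proof of Theorem \ref{thm_main}. \qed

\begin{proof}[Proof of Corollaries \ref{cor_width} and \ref{cor_band}]
Corollary \ref{cor_width} follows from Proposition \ref{prop_upper} and from Theorem \ref{thm_main} with one interval. The formula for the frequencies is the identity $(\sqrt K-1)/(\sqrt K+1)=\gamma/(1+\sqrt{1-\gamma^2})$.

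For Corollary \ref{cor_band}, divide $[\lambda^-,\lambda^+]$ into $J$ intervals of equal endpoint ratio, which is at most $K$. Shrink each slightly and apply Theorem \ref{thm_main}. Conversely, by Proposition \ref{prop_upper}, $J-1$ gaps with Chern vector $c$ have total logarithmic length at most $(J-1)\log K<\log(\lambda^+/\lambda^-)$. They therefore miss a subset of $[\lambda^-,\lambda^+]$ whose measure is bounded below.
\end{proof}

\section{Proof of Theorem \ref{thm_planar}}\label{sec_planar}

The upper bound is in Proposition \ref{prop_upper}. For the lower bounds it is convenient to use the more general forms \eqref{eq_planarforms}, with an arbitrary period lattice.

\begin{lemma}\label{lem_smooth}
Let $A$ be bounded, measurable, uniformly positive and of gyrotropy at most $\gamma$. Suppose that $(a,b)$ lies in a gap of \eqref{eq_planarforms} with nonzero Chern number. Then $\mathcal R(\gamma)\ge b/a$.
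\end{lemma}

\begin{proof}
Mollify $A$ and $\rho$, and add a small positive constant to the mollified density. We obtain smooth coefficients $A_n,\rho_n$ with the same gyrotropy bound. The $A_n$ are uniformly elliptic and converge to $A$ boundedly almost everywhere. The forms $m_n$ converge to $m$ in norm on $H^1_k$, uniformly in $k$. For arclength this follows from the trace theorem in $H^{3/4}$.

Let $a<a'<b'<b$. The unit sphere bundle of $\mathcal F$ is compact in $H^1(Y)$, so $\ell_n\le a'm_n$ on all $\mathcal F_k$ for large $n$. We also have $\ell_n\ge b'm_n$ on all $\mathcal F_k^\perp$ for large $n$. Otherwise there are $u_n\in\mathcal F_{k_n}^\perp$ with $m_n[u_n]=1$ and $\ell_n[u_n]\le b'$. Along a subsequence, $k_n\to k$ and $u_n\rightharpoonup u\in\mathcal F_k^\perp$ in $H^1(Y)$. Then $m[u]=1$ and $A_n^{1/2}\nabla u_n\rightharpoonup A^{1/2}\nabla u$, so $\ell[u]\le b'<b$, a contradiction. By Lemma \ref{lem_trial}, $(a',b')$ lies in a gap of the smooth medium with the same Chern number.

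A linear change of variables makes the lattice $\Z^2$. By Moser's theorem \cite{Moser}, a further diffeomorphism commuting with $\Z^2$ makes the density $\rho_n$ constant. These changes preserve the gyrotropy bound, the gap ratio and the absolute value of the Chern number.
\end{proof}

\subsection{Strong gyrotropy}

\step{1} Write $z=x_1+ix_2$, and let $\mathsf d$ be the distance to $\Z^2$. Put
\[
D=\partial_{\overline z}+\tfrac\pi2z,\qquad \psi_0=\sigma(z)e^{-\pi|z|^2/2},
\]
where $\sigma$ is the Weierstrass sigma function of the square lattice. Then $D\psi_0=0$, and $|\psi_0|$ is periodic and comparable to $\mathsf d$. Multiplication by $\psi_0$ takes $k$-quasi-periodic functions to magnetic Bloch functions for a constant field with one flux quantum per cell. Also $D(\psi_0u)=\psi_0\,\partial_{\overline z}u$.

We use two classical facts. The kernels $\mathcal K_k$ of $D$ in these magnetic Bloch spaces form the lowest Landau level, a smooth line bundle with Chern number $\pm1$ \cite{TKNN}. The operator $4DD^*$ is the magnetic Laplacian plus $2\pi$. By the diamagnetic and Sobolev inequalities, the latter gives $\|g\|_{L^6(Y)}\le C\|D^*g\|$, uniformly in $k$.

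A function $\psi\perp\mathcal K_k$ has the form $\psi=D^*g$. Hence $\|\psi\|^2=(D\psi,g)\le C\|D\psi\|_{L^{6/5}}\|\psi\|$, that is,
\begin{equation}\label{eq_landau}
\|\psi\|\le C\|D\psi\|_{L^{6/5}(Y)} .
\end{equation}

\step{2} Let $\delta=1/K$ and define
\[
\ell[u]=\int_Y(\mathsf d+\delta)^3\big(|\partial_{\overline z}u|^2+K^{-1}|\partial_zu|^2\big),\qquad m[u]=\int_Y|\psi_0|^2|u|^2 .
\]
Conjugating the coefficient exchanges $\partial_z$ and $\partial_{\overline z}$, so the gyrotropy is $\gamma$. Constants in this step are independent of $\gamma$ and $k$.

The space $W_k=\{u:\psi_0u\perp\mathcal K_k\}$ has codimension at most one. On it, \eqref{eq_landau} and H\"older's inequality give
\[
m[u]\le C\|\mathsf d\,\partial_{\overline z}u\|_{L^{6/5}}^2\le C\|\mathsf d^{-1/2}\|_{L^3}^2\|\mathsf d^{3/2}\partial_{\overline z}u\|^2\le C\ell[u].
\]

Let $\chi_\delta=\min\{1,(\mathsf d/\delta-1)_+\}$ and $V_k=\{\chi_\delta\,\psi/\psi_0:\psi\in\mathcal K_k\}$. For $\|\psi\|=1$, the function $\psi/\psi_0$ is meromorphic. It is $O(\mathsf d^{-1})$, and its derivative is $O(\mathsf d^{-2})$. For $u=\chi_\delta\psi/\psi_0$ and large $K$, it follows that
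\[
m[u]\ge\tfrac12,\qquad \ell[u]\le C\delta+CK^{-1}\int_Y\mathsf d^{-1}\le C/K .
\]
By Lemma \ref{lem_trial}, $(C/K,1/C)$ lies in a gap with Chern number $\pm1$. Lemma \ref{lem_smooth} gives $\mathcal R(\gamma)\ge c_0K$.

\subsection{Weak gyrotropy}\label{sec_weak}

\step{1} Let $d_j=(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3)$ for $j=0,1,2$. Consider the honeycomb lattice whose bonds, starting from one sublattice, are the vectors $3d_j$. Put
\[
t_j=e^{3ik\cdot(d_j-d_0)},\qquad T=\sum_jt_j\,d_j\otimes d_j,\qquad f=\sum_jt_j,
\]
and
\[
\sigma_2=\begin{pmatrix}0&-i\\ i&0\end{pmatrix},\qquad
H_s(k)=\begin{pmatrix}\sigma_2&sT\\ s\overline T&\sigma_2\end{pmatrix},\quad 0\le s\le\tfrac43 .
\]
This is the model of \cite{Wu}. We verify the two properties that we need.

The matrix $H_s$ is unitarily equivalent to $-\overline{H_s}$, so its spectrum is symmetric. We have $|\det T|=\frac34|f|$, $\operatorname{tr}(T\overline T)=\frac14(9+|f|^2)$ and $\operatorname{tr}(T\operatorname{adj}\overline T)=\frac34(|f|^2-3)$. The characteristic polynomial is therefore
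\[
x^4-\Big(2+\frac{s^2}4(9+|f|^2)\Big)x^2+1+\frac94s^2+\Big(\frac9{16}s^4-\frac34s^2\Big)|f|^2 .
\]
For $s=4/3$ its roots are $\pm1$ and $\pm(5+\frac49|f|^2)^{1/2}$. Thus $H_{4/3}$ has the gap $(-1,1)$.

The constant term is affine in $|f|^2\in[0,9]$. It is positive at $|f|^2=0$ and equals $(1-\frac94s^2)^2$ at $|f|^2=9$. So zero is an eigenvalue only at $k=0$, $s=2/3$. Near this point we may replace $t_j$ by $e^{3ik\cdot d_j}$, by a diagonal unitary conjugation. The kernel is spanned by $(p_+,-p_+)$ and $(p_-,p_-)$, where $p_\pm=(1,\pm i)$. To first order in $(k,s-\frac23)$, the compression of $H_s(k)$ to this kernel is
\[
\frac32\begin{pmatrix}\frac23-s&i(k_1+ik_2)\\ -i(k_1-ik_2)&s-\frac23\end{pmatrix}.
\]
The crossing is conical, so the Chern number of the negative eigenbundle jumps there by $\pm1$ \cite{Simon}. It is zero at $s=0$, and hence equals $\pm1$ at $s=4/3$.

\step{2} Place a unit disc at each vertex of the honeycomb, and let $\rho$ be arclength on the circles. Set $A=I+\gamma\sigma_2$ in the discs and $A=\gamma a_0$ outside them. Here $a_0$ is real, equal to $\delta I$ plus $\frac{4\pi}{3h}\,d_j\otimes d_j$ on the strip of width $h$ about each bond of direction $d_j$. The gyrotropy is $\gamma$.

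For boundary values $\sum u_ne^{in\theta}$, the least energy in a disc is $2\pi\sum(|n|+\gamma n)|u_n|^2$, attained by the harmonic extension. The Bloch problem thus reduces to the operator
\[
|n|+\gamma\big(n+\Lambda(k)\big)
\]
on $L^2$ of the two circles in a cell. Here $\Lambda(k)$ is the form of least exterior energy for $a_0$. It is bounded on $H^{1/2}$ uniformly in $k$, and it does not depend on $\gamma$.

At $\gamma=0$ the eigenvalue $0$ has multiplicity two, and its eigenspace is independent of $k$. The eigenvalue $1$ has multiplicity four, and the rest of the spectrum lies in $[2,\infty)$. The eigenfunctions for the eigenvalue $1$ are $p\cdot(x-x_0)$ and $p'\cdot(x-x_0')$ on the two circles, whose centres are $x_0$ and $x_0'$. Their squared norm is $\pi(|p|^2+|p'|^2)$. Let $\mathsf h(k)$ be the compression of $n+\Lambda(k)$ to this eigenspace. The term $n$ contributes $\sigma_2\oplus\sigma_2$.

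Let $\delta\to0$ and then $h\to0$. On this eigenspace, $\Lambda(k)$ converges uniformly in $k$ to the form
\[
\frac{4\pi}3\sum_j|d_j\cdot(p+t_jp')|^2 .
\]
The lower bound follows from the Cauchy--Schwarz inequality along the segments parallel to a bond, whose lengths tend to $1$. The upper bound follows by interpolating linearly along these segments and taking any Lipschitz extension. Since $\sum_jd_j\otimes d_j=\frac32I$, given $\eta\in(0,\frac12)$ we can fix $h$ and $\delta$ so that
\[
\|\mathsf h(k)-2-H_{4/3}(k)\|\le\eta\quad\text{for all }k .
\]

\step{3} We now let $\gamma\to0$ and apply analytic perturbation theory for forms \cite[Chapter VII]{Kato}, uniformly in $k$. The four eigenvalues near $1$ are $1+\gamma\mu_i(k)+O(\gamma^2)$, where the $\mu_i(k)$ are the eigenvalues of $\mathsf h(k)$. Two of the $\mu_i$ are at most $1+\eta$, and two are at least $3-\eta$. Hence there is a gap containing
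\[
\big(1+(1+\eta)\gamma+C\gamma^2,\ 1+(3-\eta)\gamma-C\gamma^2\big).
\]
The spectral projection below this gap converges uniformly to the projection onto the sum of two spaces: the eigenspace of $0$, and the lower two eigenspaces of $\mathsf h(k)$. For small $\gamma$, its Chern number is therefore that of the negative eigenbundle of $H_{4/3}$, namely $\pm1$.

Lemma \ref{lem_smooth} gives $\mathcal R(\gamma)\ge1+(2-2\eta)\gamma-C'\gamma^2$ for small $\gamma$. Since $\eta$ is arbitrary and $K=1+2\gamma+O(\gamma^2)$, the proof of Theorem \ref{thm_planar} is complete. \qed

\footnotesize
\begin{thebibliography}{99}
\bibitem{AGQ} H. Ammari, Y. Gao and J. Qiu. The Maxwell Bethe--Sommerfeld problem I. Thin-layer induction and results for planar TE modes. arXiv:2611.20188, 2026.
\bibitem{Bahari} B. Bahari, A. Ndao, F. Vallini, A. El Amili, Y. Fainman and B. Kant\'e. Nonreciprocal lasing in topological cavities of arbitrary geometries. \emph{Science} 358:636--640, 2017.
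\bibitem{CS} M. Camar-Eddine and P. Seppecher. Determination of the closure of the set of elasticity functionals. \emph{Arch. Ration. Mech. Anal.} 170:211--245, 2003.
\bibitem{DL} G. De Nittis and M. Lein. Symmetry classification of topological photonic crystals. arXiv:1710.08104, 2017.
\bibitem{FS} T. Feistl and H. Schulz-Baldes. Bulk-interface correspondence for lossless topological photonic crystals. arXiv:2612.01223, 2026.
\bibitem{FK} A. Figotin and P. Kuchment. Band-gap structure of spectra of periodic dielectric and acoustic media. I. Scalar model. \emph{SIAM J. Appl. Math.} 56:68--88, 1996.
\bibitem{Fil} N. Filonov. Gaps in the spectrum of the Maxwell operator with periodic coefficients. \emph{Comm. Math. Phys.} 240:161--170, 2003.
\bibitem{HR} F. D. M. Haldane and S. Raghu. Possible realization of directional optical waveguides in photonic crystals with broken time-reversal symmetry. \emph{Phys. Rev. Lett.} 100:013904, 2008.
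\bibitem{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, second edition, 1976.
\bibitem{Khr} A. Khrabustovskyi. Periodic elliptic operators with asymptotically preassigned spectrum. \emph{Asymptot. Anal.} 82:1--37, 2013.
\bibitem{Kuch} P. Kuchment. An overview of periodic elliptic operators. \emph{Bull. Amer. Math. Soc.} 53:343--414, 2016.
\bibitem{LS} D. Leykam and D. Smirnova. Photonic quantum Hall effects. arXiv:2208.00605, 2022.
\bibitem{MS1} G. W. Milton and P. Seppecher. Electromagnetic circuits. arXiv:0805.1079, 2008.
\bibitem{MS2} G. W. Milton and P. Seppecher. When light travels with infinite speed: the electromagnetic loop circuits. arXiv:2611.05606, 2026.
\bibitem{Moser} J. Moser. On the volume elements on a manifold. \emph{Trans. Amer. Math. Soc.} 120:286--294, 1965.
\bibitem{OF} Y. Onishi and L. Fu. Fundamental bound on topological gap. \emph{Phys. Rev. X} 14:011052, 2024.
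\bibitem{PC} M. Pasek and Y. D. Chong. Network models of photonic Floquet topological insulators. \emph{Phys. Rev. B} 89:075113, 2014.
\bibitem{PSS} F. R. Prud\^encio, I. Souza and M. G. Silveirinha. Bounds on the topological charge of photonic systems. arXiv:2606.21175, 2026.
\bibitem{QZ} J. Qiu and H. Zhang. Bulk-edge correspondence in finite photonic structure. arXiv preprint, January 2025.
\bibitem{Simon} B. Simon. Holonomy, the quantum adiabatic theorem, and Berry's phase. \emph{Phys. Rev. Lett.} 51:2167--2170, 1983.
\bibitem{TKNN} D. J. Thouless, M. Kohmoto, M. P. Nightingale and M. den Nijs. Quantized Hall conductance in a two-dimensional periodic potential. \emph{Phys. Rev. Lett.} 49:405--408, 1982.
\bibitem{Wang} Z. Wang, Y. Chong, J. D. Joannopoulos and M. Solja\v{c}i\'c. Observation of unidirectional backscattering-immune topological electromagnetic states. \emph{Nature} 461:772--775, 2009.
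\bibitem{WP} A. J. Ward and J. B. Pendry. Refraction and geometry in Maxwell's equations. \emph{J. Mod. Opt.} 43:773--793, 1996.
\bibitem{Wu} C. Wu. Orbital analogue of the quantum anomalous Hall effect in $p$-band systems. \emph{Phys. Rev. Lett.} 101:186807, 2008.
\bibitem{ZLW} G.-F. Zhang, Y. Li and C. Wu. Honeycomb lattice with multiorbital structure: topological and quantum anomalous Hall insulators with large gaps. \emph{Phys. Rev. B} 90:075114, 2014.
\bibitem{ZDF} Z. Zhang, P. Delplace and R. Fleury. Superior robustness of anomalous non-reciprocal topological edge states. \emph{Nature} 598:293--297, 2021.
\end{thebibliography}

\end{document}
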